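\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ass}{Ass}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\f}{\mathbf f}
\newcommand{\g}{\mathbf g}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm*}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Hilbert functions under small perturbations]{A short proof of the stability of Hilbert functions under small perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of Ma--Quy--Smirnov: if $f_1,\dots,f_r$ is a filter-regular sequence in a Noetherian local ring $(R,\m)$ and $(f_1,\dots,f_r)+J$ is $\m$-primary, then adding elements of high order to the $f_i$ does not change $\gr_J(R/(f_1,\dots,f_r))$. The proof follows a single number, the exponent of a power of an ideal that annihilates the first Koszul homology modulo all powers of that ideal. It uses only the Artin--Rees lemma, Nakayama's lemma, and the two basic exact sequences of Koszul homology. It gives an explicit bound, and it also proves the extension of the theorem to arbitrary ideals due to Quy and N.~V.~Trung.
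\end{abstract}

\maketitle

\section{Introduction}

How much of a singularity is determined by finitely many terms of its defining equations? For isolated singularities, classical theorems of Samuel \cite{Samuel} and Hironaka \cite{Hironaka} give conditions under which terms of high order do not affect the isomorphism class. For other singularities this is too much to expect, and one asks instead which invariants survive such a change.

For the Hilbert--Samuel function, the problem was taken up in 1996 by Srinivas and Trivedi \cite{ST}. They proved that this function is unchanged by small perturbations of a filter-regular sequence when the quotient is generalized Cohen--Macaulay, and they asked whether the last assumption can be dropped. In 2019, Ma, Quy and Smirnov \cite[Theorem~3.5]{MQS} showed that it can. The purpose of this note is to give a simpler proof of their theorem.

\begin{mainthm*}[Theorem~\ref{main}]
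Let $I$ be the ideal generated by a filter-regular sequence $f_1,\dots,f_r$ in a Noetherian local ring $(R,\m)$, and let $J$ be an ideal for which $I+J$ is $\m$-primary. There is an explicit $N>0$ such that every ideal $I'=(f_1+\e_1,\dots,f_r+\e_r)$ with $\e_1,\dots,\e_r\in\m^N$ satisfies
\[
\gr_J(R/I)\cong\gr_J(R/I').
\]
In particular, $R/I$ and $R/I'$ have the same Hilbert--Samuel function with respect to $J$.
\end{mainthm*}

For a single element $f$, the required order of perturbation depends on two numbers: the Artin--Rees number of $(f)$ and the power of $\m$ that kills $0:f$. The difficulty for a sequence is to keep both numbers bounded, modulo the other elements, while those elements move. In \cite{MQS} the first is bounded through the relation type and the Castelnuovo--Mumford regularity, by theorems of Planas-Vilanova \cite{PV} and Ooishi \cite{Ooishi}. The second is bounded by Eisenbud's theorem on approximations of complexes \cite{Eisenbud}, and a result of Huneke and Trivedi \cite{HT} keeps the sequence filter-regular.

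Quy and N.~V.~Trung \cite[Theorem~3.5]{QT} later found a proof that avoids these results, is effective, and applies to $J$-adic perturbations for an arbitrary ideal $J$. It is the most elementary earlier proof that we know, and the closest to ours. They show that the Artin--Rees number is determined by the initial ideal, treat sequences of length one and two, and then run an induction that carries the Artin--Rees numbers and the colon modules of all initial segments of the sequence. An exchange lemma compensates for the fact that filter-regular sequences do not permute. Their method and bound were refined by Tan \cite{Tan1,Tan2}, and V.~D.~Trung \cite{VDT} used their results to study the Koszul homology of $R$ under perturbation. For $J=\m$, Tan and V.~D.~Trung \cite{TT} recently obtained bounds depending only on $R/I$, by means of homological degrees and generic replacements of the generators.

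Our proof replaces all of this data by one condition on an integer $c$:
\[
J^c\,\HH_1(f_1,\dots,f_r;R/J^n)=0\quad\text{for all } n.
\]
Here $\HH_1$ is Koszul homology, and $J$ has been enlarged to be $\m$-primary. The Artin--Rees lemma provides such a $c$. We show that changing one $f_i$ by an element of $J^{c+1}$ preserves the associated graded ring and at worst doubles $c$. Doing this $r$ times proves the theorem. Since the condition is symmetric in the $f_i$, no exchange argument is needed. Since $J$ is nilpotent on the coefficients $R/J^n$, each step reduces to Nakayama's lemma and its dual. We never estimate the Artin--Rees number of a perturbed ideal, and we never check that a perturbed sequence is filter-regular.

Several ingredients come from the earlier proofs. Both \cite{MQS} and \cite{QT} change one generator at a time. The comparison of $J^n:f$ with $J^n:(f+\e)$, and the use of $\HH_1$ to control colon ideals, appear in \cite[Theorem~3.3 and Lemma~3.4]{MQS}. The doubling of an exponent along a short exact sequence whose outer terms do not change is the idea of \cite[Proposition~3.4]{QT}, where it is applied to $((f_1):f_2)/(f_1)$. What is new, as far as we know, is to apply that idea to Koszul homology with coefficients in $R/J^n$, where it proves the whole theorem. We do not aim to improve the known bounds on $N$.

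Section~2 recalls the standard facts that we use, and Section~3 contains the proof.

\section{Preliminaries}

Rings are commutative and Noetherian. For a sequence $\f=f_1,\dots,f_r$ in a ring $R$ and an $R$-module $M$, we write $\HH_i(\f;M)$ for Koszul homology; see \cite[Section~1.6]{BH} for the following facts. Up to isomorphism, $\HH_i(\f;M)$ does not depend on the order of $\f$, and $\HH_0(\f;M)=M/(\f)M$. A short exact sequence of modules induces a long exact sequence in Koszul homology. Finally, for a possibly empty sequence $\g$ and an element $f$, there is an exact sequence
\begin{equation}\label{koszul}
0\to \frac{\HH_1(\g;M)}{f\HH_1(\g;M)}\to \HH_1(\g,f;M)\to (0:_{M/(\g)M}f)\to 0.
\end{equation}

\begin{definition}
Let $J$ be an ideal of $R$. A sequence $f_1,\dots,f_r$ is {\it $J$-filter-regular} if each of the modules $((f_1,\dots,f_{i-1}):f_i)/(f_1,\dots,f_{i-1})$ is killed by a power of $J$. In a local ring $(R,\m)$, {\it filter-regular} means $\m$-filter-regular.
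\end{definition}

The latter agrees with the definition by avoidance of nonmaximal associated primes used in \cite{MQS}, because $\Ass(0:_Mf)=\Ass(M)\cap V(f)$. The proof of the Main Theorem uses only one property of these sequences, which is well known.

\begin{lemma}\label{torsion}
If $\f$ is $J$-filter-regular, then a power of $J$ kills $\HH_1(\f;R)$.
\end{lemma}
\begin{proof}
Use \eqref{koszul} with $M=R$ and induction on the length of $\f$.
\end{proof}

We compare associated graded rings through initial ideals.

\begin{definition}
For ideals $I,J$ of $R$, the {\it initial ideal} $\ini_J(I)$ is the kernel of the natural surjection $\gr_J(R)\to\gr_J(R/I)$.
\end{definition}

Its component of degree $n$ is $(J^n\cap(I+J^{n+1}))/J^{n+1}$, which is the image of $I\cap J^n$ in $J^n/J^{n+1}$. Hence
\begin{equation}\label{initial}
\ini_J(I)\subseteq\ini_J(I')\iff I\cap J^n\subseteq I'+J^{n+1}\ \text{ for all } n\geq 0.
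\end{equation}

By the Artin--Rees lemma, there is an integer $k\geq 1$ such that $I\cap J^n\subseteq J^{n-k}I$ for all $n\geq k$. We call any such $k$ an {\it Artin--Rees constant} of $I$ with respect to $J$.

\section{The main result}

Until Theorem~\ref{main}, $J$ is an arbitrary ideal in a ring $R$, which need not be local. We start with a standard Artin--Rees argument, which produces the integer $c$ of the introduction.

\begin{lemma}\label{uniform}
Suppose that $J^h\HH_1(\f;R)=0$, and let $k$ be an Artin--Rees constant of $I=(\f)$ with respect to $J$. Then $J^{h+k}\HH_1(\f;R/J^n)=0$ for all $n\geq 0$.
\end{lemma}
\begin{proof}
The kernel of $J^n/IJ^n\to R/I$ is $(I\cap J^n)/IJ^n$, so the long exact sequence induced by $0\to J^n\to R\to R/J^n\to 0$ gives an exact sequence
\[
\HH_1(\f;R)\to\HH_1(\f;R/J^n)\to (I\cap J^n)/IJ^n.
\]
The left term is killed by $J^h$. The right term is killed by $J^k$: for $n\geq k$ by the choice of $k$, and for $n<k$ because $J^kI\subseteq J^nI$.
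\end{proof}

Next come the two forms of Nakayama's lemma that we need.

\begin{lemma}\label{nakayama}
Let $M$ be a module killed by a power of $J$, let $f\in R$, and let $f'=f+\e$ with $\e\in J^{c+1}$.
\begin{enumerate}
\item If $J^c$ kills $M/fM$, then $f'M=fM$.
\item If $J^c$ kills $0:_Mf$, then $0:_Mf'=0:_Mf$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\e M\subseteq JfM$, so $f'M\subseteq fM\subseteq f'M+JfM$. Thus $L=fM/f'M$ satisfies $L=JL$. As a power of $J$ kills $L$, it is zero.

(2) Since $\e$ kills $0:_Mf$, we have $0:_Mf\subseteq 0:_Mf'$. Suppose that $f'x=0$ but $fx\neq 0$, and take the largest $s\geq 0$ with $J^sfx\neq 0$. Then $J^{s+1}x\subseteq 0:_Mf$, so $J^{c+s+1}x=0$. Hence $J^sfx=J^s\e x=0$, a contradiction.
\end{proof}

The key step is the perturbation of one element of a sequence.

\begin{proposition}\label{one step}
Let $\g,f$ be a sequence such that $J^c\HH_1(\g,f;R/J^n)=0$ for all $n\geq 0$, and let $f'=f+\e$ with $\e\in J^{c+1}$. Then
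\begin{enumerate}
\item $J^{2c}\HH_1(\g,f';R/J^n)=0$ for all $n\geq 0$;
\item $\ini_J((\g,f))=\ini_J((\g,f'))$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $n$, and put $H=\HH_1(\g;R/J^n)$ and $Q=(\g)+J^n$. For $M=R/J^n$, the sequence \eqref{koszul} reads
\[
0\to H/fH\to\HH_1(\g,f;R/J^n)\to (Q:f)/Q\to 0,
\]
so $J^c$ kills both outer terms. Since $J^n$ kills $H$ and $R/Q$, Lemma~\ref{nakayama} gives
\[
f'H=fH\quad\text{and}\quad Q:f'=Q:f.
\]
The corresponding exact sequence for $\g,f'$ therefore has the same outer terms, and $J^{2c}$ kills its middle term. This proves (1).

For (2), let $x\in(\g,f)\cap J^n$ and write $x=y+af$ with $y\in(\g)$. Then $a\in Q:f$, so $J^ca\subseteq Q$ and
\[
\e a\in JQ\subseteq(\g)+J^{n+1}.
\]
Hence $x=y+af'-\e a\in(\g,f')+J^{n+1}$. Because $Q:f'=Q:f$, the same argument applies with $f$ and $f'$ interchanged. Now (2) follows from \eqref{initial}.
\end{proof}

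Repeating this step perturbs the whole sequence.

\begin{theorem}\label{general}
Let $\f=f_1,\dots,f_r$ satisfy $J^h\HH_1(\f;R)=0$. Let $k$ be an Artin--Rees constant of $(\f)$ with respect to $J$, and put $c=h+k$. If $\f'=f_1',\dots,f_r'$ satisfies $f_i'-f_i\in J^{2^{r-1}c+1}$ for all $i$, then
\[
\gr_J(R/(\f))\cong\gr_J(R/(\f'))
\]
as graded $R$-algebras. Moreover, $J^{2^rc}\HH_1(\f';R/J^n)=0$ for all $n\geq 0$.
\end{theorem}
\begin{proof}
For $0\leq i\leq r$, let $\f^{(i)}=f_1',\dots,f_i',f_{i+1},\dots,f_r$. We claim that
\[
\ini_J((\f^{(i)}))=\ini_J((\f))\quad\text{and}\quad J^{2^ic}\HH_1(\f^{(i)};R/J^n)=0\ \text{ for all } n.
\]
For $i=0$ this is Lemma~\ref{uniform}. Koszul homology does not depend on the order of the sequence, so Proposition~\ref{one step}, with $f=f_{i+1}$ and with $2^ic$ in place of $c$, takes us from $i$ to $i+1$. The case $i=r$ gives the theorem.
\end{proof}

The theorem of Ma, Quy and Smirnov follows by passing from $J$ to $I+J$, as in \cite{MQS}.

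\begin{theorem}\label{main}
Let $I$ be the ideal generated by a filter-regular sequence $\f=f_1,\dots,f_r$ in a local ring $(R,\m)$, and let $J$ be an ideal for which $\q=I+J$ is $\m$-primary. Choose $t$ and $h$ with $\m^t\subseteq\q$ and $\q^h\HH_1(\f;R)=0$, let $k$ be an Artin--Rees constant of $I$ with respect to $\q$, and put
\[
N=t\,\bigl(2^{r-1}(h+k)+1\bigr).
\]
If $I'=(f_1+\e_1,\dots,f_r+\e_r)$ with $\e_1,\dots,\e_r\in\m^N$, then $\gr_J(R/I)\cong\gr_J(R/I')$ as graded $R$-algebras, and $\ell(R/(I+J^n))=\ell(R/(I'+J^n))$ for all $n\geq 0$.
\end{theorem}
\begin{proof}
The integer $h$ exists by Lemma~\ref{torsion}. Each $\e_i$ lies in $\q^{2^{r-1}(h+k)+1}\subseteq\q^2$. Thus $I'+J\subseteq\q\subseteq I'+J+\q^2$, and $I'+J=\q$ by Nakayama's lemma. So $J$ and $\q$ have the same image in $R/I$, and also in $R/I'$. By Theorem~\ref{general} for the ideal $\q$,
\[
\gr_J(R/I)=\gr_\q(R/I)\cong\gr_\q(R/I')=\gr_J(R/I').
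\]
Summing the lengths of the components of degree less than $n$ gives the last assertion.
\end{proof}

The persistence of filter-regularity, which is an input in \cite{MQS} and part of the induction in \cite{QT}, was not used above. It now comes out as a consequence, and we recover \cite[Theorem~1.2]{QT}.

\begin{corollary}
Let $J$ be a proper ideal of a local ring $R$, and let $\f=f_1,\dots,f_r$ be $J$-filter-regular. There is $N>0$ such that every sequence $\f'$ with $f_i'-f_i\in J^N$ for all $i$ is $J$-filter-regular and satisfies $\gr_J(R/(\f))\cong\gr_J(R/(\f'))$.
\end{corollary}
\begin{proof}
By Lemma~\ref{torsion}, Theorem~\ref{general} applies to each initial segment $f_1,\dots,f_i$. Take $N$ large enough for all of them; the case $i=r$ gives the isomorphism. Now fix $i$ and put $K=(f_1',\dots,f_{i-1}')$. By Theorem~\ref{general}, there is an integer $b$ such that $J^b$ kills $\HH_1(f_1',\dots,f_i';R/J^n)$ for all $n$. Then \eqref{koszul} and Krull's intersection theorem give
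\[
J^b(K:f_i')\subseteq\bigcap_{n\geq 0}(K+J^n)=K.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1993.

\bibitem{Eisenbud}
D.~Eisenbud, \emph{Adic approximations of complexes, and multiplicities}, Nagoya Math. J. \textbf{54} (1974), 61--67.

\bibitem{Hironaka}
H.~Hironaka, \emph{On the equivalence of singularities, I}, in: Arithmetical Algebraic Geometry, Harper \& Row, 1965, 153--200.

\bibitem{HT}
C.~Huneke and V.~Trivedi, \emph{The height of ideals and regular sequences}, Manuscripta Math. \textbf{93} (1997), 137--142.

\bibitem{MQS}
L.~Ma, P.~H.~Quy and I.~Smirnov, \emph{Filter regular sequence under small perturbations}, Math. Ann. \textbf{378} (2020), 243--254; arXiv:1907.03637.

\bibitem{Ooishi}
A.~Ooishi, \emph{Genera and arithmetic genera of commutative rings}, Hiroshima Math. J. \textbf{17} (1987), 47--66.

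\bibitem{PV}
F.~Planas-Vilanova, \emph{The strong uniform Artin--Rees property in codimension one}, J. Reine Angew. Math. \textbf{527} (2000), 185--201.

\bibitem{QT}
P.~H.~Quy and N.~V.~Trung, \emph{When does a perturbation of the equations preserve the normal cone?}, Trans. Amer. Math. Soc. \textbf{376} (2023), 4957--4978; arXiv:2012.14719.

\bibitem{Samuel}
P.~Samuel, \emph{Alg\'ebricit\'e de certains points singuliers alg\'ebro\"\i des}, J. Math. Pures Appl. \textbf{35} (1956), 1--6.

\bibitem{ST}
V.~Srinivas and V.~Trivedi, \emph{The invariance of Hilbert functions of quotients under small perturbations}, J. Algebra \textbf{186} (1996), 1--19.

\bibitem{Tan1}
T.~T.~Q.~Tan, \emph{An improved upper bound for the perturbation index}, preprint, 2026, arXiv:2609.05299.

\bibitem{Tan2}
T.~T.~Q.~Tan, \emph{Equivalence of extensions and the perturbation index}, preprint, 2026, arXiv:2609.26728.

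\bibitem{TT}
T.~T.~Q.~Tan and V.~D.~Trung, \emph{Stability of Hilbert--Samuel functions with linear bounds in homological degree}, preprint, 2026, arXiv:2611.14933.

\bibitem{VDT}
V.~D.~Trung, \emph{Koszul homology under small perturbations}, preprint, 2025, arXiv:2506.22229.

\end{thebibliography}

\end{document}
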